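\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{df}[lm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\m}[1]{\mathbf{#1}}
\renewcommand{\o}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ceqv}{\textup{\textsc{Ceqv}}}
\newcommand{\ptime}{\textup{\textsf{P}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Circuit equivalence in 2-nilpotent algebras: a short proof]{Circuit equivalence in 2-nilpotent algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawa\l{}ek, Kompatscher and Krzaczkowski proved that equivalence of circuits over a finite $2$-nilpotent algebra from a congruence modular variety can be decided in polynomial time. We give a short proof of their theorem. We assign values to the variables one at a time and discard every partial assignment that is, in a suitable sense, a linear combination of those already kept. The argument needs no decomposition into primes, no coprimality and no results on supernilpotent algebras. The algorithm stays polynomial when the operation tables of the algebra are part of the input.
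\end{abstract}

\maketitle

\section{Introduction}

One of the first questions to ask about an equation is whether it is an identity. Over a finite algebra $\m A$ this can be settled by trying all assignments, but there are exponentially many of them, and one would like to know for which $\m A$ a faster method exists. If the two sides are written as terms, the answer is sensitive to the choice of basic operations, as the group $A_4$ shows \cite{HS}. Idziak and Krzaczkowski \cite{IK} removed this sensitivity by passing to circuits, which leads to the circuit equivalence problem:
\begin{itemize}
\item $\Ceqv(\m A)$\\
the input is a circuit over $\m A$ with $n$ input gates and two distinguished gates $g_1,g_2$; decide whether $g_1$ and $g_2$ compute the same function $A^n\to A$.
\end{itemize}

In congruence modular varieties the complexity of this problem is closely tied to nilpotence. Supernilpotent algebras are tractable by Aichinger and Mudrinski \cite{AM}, whereas every non-nilpotent algebra has a quotient for which the problem is \textsf{co-NP}-complete \cite{IK}. Between these two classes there are tractable examples \cite{IKK18} and, under the Exponential Time Hypothesis, intractable ones \cite{IKK20}. A conditional description of the algebras that admit a randomised polynomial time algorithm is given in \cite{IKK25}.

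Kawa\l{}ek, Kompatscher and Krzaczkowski \cite{KKK19,KKK24} showed unconditionally that $\Ceqv(\m A)$ is in \ptime{} whenever $\m A$ is $2$-nilpotent. We describe their proof as it appears in the preprint \cite{KKK19}; we have not had access to the text of the proceedings version \cite{KKK24}. A $2$-nilpotent algebra is built from two modules $\m L$ and $\m U$. For $|L|$ and $|U|$ coprime they derive a normal form for functions $U^n\to L$, prove that such a form can be split according to a dependence relation on its coefficient vectors, and recurse to smaller groups. The general case is then split into primes and handled by combining this recursion with the test sets of \cite{AM}. The exponent in the resulting time bound depends on $\m A$.

In this paper we prove the same theorem (Theorem~\ref{thm-main}) from two short lemmas. The only result we quote is the representation of $2$-nilpotent algebras by Freese and McKenzie \cite{FM}, which is also where \cite{KKK19} starts. To an assignment we attach its \emph{trace}, a vector over $\Z_{|A|}$ that records which table entry is used at each gate. We show that, for every fixed way of completing partial assignments, the output of the circuit is a linear function of the trace of the partial assignment. So it is enough to keep a few partial assignments whose traces span the others. This algorithm never computes $\m L$ and $\m U$, and the exponent of its running time does not depend on $\m A$.

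Two ingredients are borrowed. Keeping a spanning set of prefixes is the classical way to compare weighted automata. It goes back to Sch\"utzenberger \cite{Sch} and Tzeng \cite{Tz}, and it also underlies the identity test of Raz and Shpilka \cite{RS}. The fact that the non-affine part of a circuit is a sum of bounded-arity functions of affine forms is observed at the start of the proof of \cite[Theorem~5.1]{KKK19}. Our contribution is a version of this fact that allows translations of the input (Lemma~\ref{lm-linear}), and the observation that the classical method then applies directly.

\section{Definitions and notation}

For congruence modular varieties and nilpotence we refer to \cite{FM}. As in \cite{KKK19}, a \emph{finite algebra} has a finite universe and finitely many basic operations. Its \emph{polynomial operations} are the compositions of basic operations, projections and constants. An algebra is \emph{affine} if its polynomial operations are those of a module on the same universe. They then have the form $\sum_j\lambda_jx_j+c$, where the $\lambda_j$ are endomorphisms of the additive group of the module.

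A \emph{circuit} over $\m A$ is a finite list of \emph{gates}. Each gate $g$ computes a function $A^n\to A$, also denoted by $g$. On input $\o x=(x_1,\ldots,x_n)$ it reads a tuple of arguments $\arg_g(\o x)\in A^{k_g}$. There are three kinds of gates.
\begin{itemize}
\item The $i$-th \emph{input gate} has $k_g=1$ and $g(\o x)=\arg_g(\o x)=x_i$.
\item A \emph{constant gate} has $k_g=0$ and computes a fixed element of $A$.
\item An \emph{operation gate} is given by a $k$-ary basic operation $f$ and earlier gates $h_1,\ldots,h_k$. It has $k_g=k$, $\arg_g(\o x)=(h_1(\o x),\ldots,h_k(\o x))$ and $g(\o x)=f(\arg_g(\o x))$.
\end{itemize}

Throughout, $m=|A|$, and we ignore the trivial case $m=1$. The subgroup generated by a subset $X$ of an abelian group is written $\langle X\rangle$.

\begin{df}
For a circuit over $\m A$ let $D$ be the set of all pairs $(g,\o a)$, where $g$ is a gate and $\o a\in A^{k_g}$. Let $e_{g,\o a}$ denote the unit vectors of $\Z_m^D$. The \emph{trace} of $\o x\in A^n$ is
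\[
\tr(\o x)=\sum_{g} e_{g,\arg_g(\o x)}\in\Z_m^D,
\]
where the sum runs over all gates.
\end{df}

One evaluation of the circuit suffices to compute $\tr(\o x)$. If the circuit has $N$ gates and $r\geq1$ bounds the arities of the basic operations, then $|D|\leq Nm^r$.

\section{The structure of circuits over 2-nilpotent algebras}

In this section and the next, $\m A$ is a finite $2$-nilpotent algebra from a congruence modular variety, and a circuit over $\m A$ with $n$ inputs is fixed. We use the following description of $\m A$. It is Corollary~7.2 of \cite{FM}, combined with the fact that abelian algebras in congruence modular varieties are affine \cite[Chapter~5]{FM}.

\begin{thm}[Freese, McKenzie]\label{thm-fm}
There are affine algebras $\m L$ and $\m U$ in the signature of $\m A$, and a function $\widehat f\colon U^k\to L$ for each $k$-ary operation symbol $f$, such that up to isomorphism $A=L\times U$ and
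\[
f^{\m A}((l_1,u_1),\ldots,(l_k,u_k))=\bigl(f^{\m L}(l_1,\ldots,l_k)+\widehat f(u_1,\ldots,u_k),\ f^{\m U}(u_1,\ldots,u_k)\bigr).
\]
\end{thm}

Let $(A,+)$ be the direct product of the additive groups of $\m L$ and $\m U$, and let $\pi\colon A\to U$ be the projection. This addition serves only in the analysis and need not be a polynomial operation of $\m A$. We draw two consequences from Theorem~\ref{thm-fm}.

First, every basic operation can be written as
\begin{equation}\label{eq-op}
f(a_1,\ldots,a_k)=\sum_{j=1}^k\varepsilon_j(a_j)+f^*(\pi a_1,\ldots,\pi a_k)
\end{equation}
with endomorphisms $\varepsilon_j$ of $(A,+)$ and a function $f^*\colon U^k\to A$. Indeed, if $f^{\m L}(l_1,\ldots,l_k)=\sum_j\lambda_jl_j+l_0$, take $\varepsilon_j(l,u)=(\lambda_jl,0)$ and $f^*(\o u)=(l_0+\widehat f(\o u),f^{\m U}(\o u))$.

Second, $\pi$ is a homomorphism from $\m A$ to the affine algebra $\m U$. For every gate $h$ we therefore have $\pi h(\o x)=\sum_i\alpha_i\pi x_i+u_0$ for some endomorphisms $\alpha_i$ of $(U,+)$ and some $u_0\in U$. Hence, for all $\o x,\o y\in A^n$,
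\begin{equation}\label{eq-shift}
\pi h(\o x+\o y)=\pi h(\o x)+c_{h,\o y},
\end{equation}
where $c_{h,\o y}=\sum_i\alpha_i\pi y_i$ does not depend on $\o x$.

Together these give the linearity on which the algorithm rests.

\begin{lm}\label{lm-linear}
For every gate $g$ and every $\o y\in A^n$ there is a group homomorphism $\Phi_{g,\o y}\colon\Z_m^D\to(A,+)$ such that
\[
g(\o x+\o y)=\Phi_{g,\o y}(\tr(\o x))\qquad\text{for all }\o x\in A^n.
\]
\end{lm}

\begin{proof}
Let $W$ be the set of all functions $\Phi\circ\tr\colon A^n\to A$, where $\Phi\colon\Z_m^D\to(A,+)$ is a homomorphism. Clearly $W$ is closed under sums and under applying endomorphisms of $(A,+)$ to the values. It also contains $\varphi\circ\arg_g$ for every gate $g$ and every function $\varphi\colon A^{k_g}\to A$. To see this, let $\Phi$ send each $e_{g,\o a}$ to $\varphi(\o a)$ and the unit vectors of all other gates to $0$. This defines a homomorphism because $ma=0$ for all $a\in A$.

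Fix $\o y$. We show by induction along the circuit that $\o x\mapsto g(\o x+\o y)$ lies in $W$. For an input gate or a constant gate, $g(\o x+\o y)$ is a function of $\arg_g(\o x)$, and we are done. For an operation gate given by $f$ and $h_1,\ldots,h_k$, equations \eqref{eq-op} and \eqref{eq-shift} yield
\[
g(\o x+\o y)=\sum_{j=1}^k\varepsilon_j\bigl(h_j(\o x+\o y)\bigr)+f^*\bigl(\pi h_1(\o x)+c_{h_1,\o y},\ldots,\pi h_k(\o x)+c_{h_k,\o y}\bigr).
\]
The first $k$ summands lie in $W$ by induction. The last one is a function of $\arg_g(\o x)=(h_1(\o x),\ldots,h_k(\o x))$, so it lies in $W$ too.
\end{proof}

\section{An exchange principle}

We now use Lemma~\ref{lm-linear} to recognise partial assignments that can safely be discarded. Let $g_1,g_2$ be the distinguished gates, and call $\o x\in A^n$ a \emph{counterexample} if $g_1(\o x)\neq g_2(\o x)$. Fix an arbitrary element $b\in A$. For $\o s\in A^i$ with $i\leq n$ we put
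\[
\tr(\o s)=\tr(\o s,b,\ldots,b),
\]
and for $S\subseteq A^i$ we put $\tr(S)=\{\tr(\o s):\o s\in S\}$.

\begin{lm}\label{lm-exchange}
Let $S\subseteq A^i$ and $\o t\in A^i$ satisfy $\tr(\o t)\in\langle\tr(S)\rangle$, and let $\o z\in A^{n-i}$. If $(\o t,\o z)$ is a counterexample, then so is $(\o s,\o z)$ for some $\o s\in S$.
\end{lm}

\begin{proof}
Let $\o y=(0,\ldots,0,z_1-b,\ldots,z_{n-i}-b)\in A^n$, so that $(\o s,b,\ldots,b)+\o y=(\o s,\o z)$ for every $\o s\in A^i$. By Lemma~\ref{lm-linear}, the homomorphism $\Phi=\Phi_{g_1,\o y}-\Phi_{g_2,\o y}$ satisfies
\[
g_1(\o s,\o z)-g_2(\o s,\o z)=\Phi(\tr(\o s))\qquad\text{for all }\o s\in A^i.
\]
Since $\Phi(\tr(\o t))\neq0$ and $\tr(\o t)\in\langle\tr(S)\rangle$, the map $\Phi$ cannot vanish on all of $\tr(S)$.
\end{proof}

\section{Circuit equivalence}

It remains to apply the exchange principle to one variable after another.

\begin{thm}\label{thm-main}
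For every finite $2$-nilpotent algebra $\m A$ from a congruence modular variety, $\Ceqv(\m A)$ is in \ptime. Moreover, a single deterministic polynomial time algorithm solves the problem for all such $\m A$, if the list of elements and the operation tables of $\m A$ are supplied with the circuit.
\end{thm}

\begin{proof}
The algorithm builds sets $S_i\subseteq A^i$ as follows.
\begin{enumerate}
\item Let $S_0$ consist of the empty tuple.
\item For $i=1,\ldots,n$, start with $S_i=\emptyset$ and run through all $\o t\in S_{i-1}\times A$. Add $\o t$ to $S_i$ whenever $\tr(\o t)$ is not yet in $\langle\tr(S_i)\rangle$.
\item Accept if and only if $g_1(\o s)=g_2(\o s)$ for all $\o s\in S_n$.
\end{enumerate}

If there is no counterexample, the algorithm accepts. Suppose there is one. We show by induction on $i$ that some member of $S_i$ extends to a counterexample. This is clear for $i=0$. If it holds for $i-1$, then some $\o t\in S_{i-1}\times A$ extends to a counterexample. By construction $\tr(\o t)\in\langle\tr(S_i)\rangle$, so by Lemma~\ref{lm-exchange} it holds for $i$. Thus $S_n$ contains a counterexample, and the algorithm rejects.

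For the running time put $d=|D|$. Each tuple added to $S_i$ at least doubles the order of the subgroup $\langle\tr(S_i)\rangle$ of $\Z_m^D$. Hence $|S_i|\leq d\log_2m$. Step (2) therefore examines at most $nmd\log_2m$ tuples, and step (3) at most $d\log_2m$. Each tuple costs one evaluation of the circuit and at most one membership test. A membership test is a system of $d$ linear equations over $\Z_m$ in at most $d\log_2m$ unknowns. For these we use a standard fact, whose proof we recall at the end.

\begin{claim}\label{claim-gauss}
Solvability of a system of $d$ linear equations over $\Z_m$ in at most $q$ unknowns, $q\geq1$, can be decided with $\mathcal O(md^2q)$ arithmetic operations.
\end{claim}

Altogether the algorithm makes $\mathcal O(nm^2d^4\log^2m)$ arithmetic operations and table look-ups. Recall that $d\leq Nm^r$, where $N$ is the number of gates and $r$ is the largest arity of a basic operation, or $1$ if that is larger. For fixed $\m A$ the bound is thus $\mathcal O(nN^4)$. It is also polynomial when $\m A$ is part of the input, since $m^r$ is then at most the length of the input. Steps (1)--(3) refer only to the circuit, the operation tables and the arbitrary element $b$, so the same algorithm serves for every $\m A$.

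Finally we prove Claim~\ref{claim-gauss}. Write the system as $M\xi=v$, with entries represented by $0,\ldots,m-1$. Elementary row operations on $(M\mid v)$ and elementary column operations on $M$ do not affect solvability. If $M$ has no nonzero entry, the system is solvable exactly when $v=0$. Otherwise move the least nonzero entry $p$ of $M$ to the top left corner. By subtracting multiples of the first row, and then of the first column, replace the other entries of the first column and the first row by their remainders modulo $p$. If some remainder is nonzero, the least nonzero entry of $M$ has decreased, and we repeat. After fewer than $m$ rounds, of $\mathcal O(dq)$ operations each, the first equation reads $p\xi_1=v_1$ and $\xi_1$ occurs in no other equation. We test this equation by trying all $m$ values of $\xi_1$ and, if it is solvable, continue with the other $d-1$ equations. This proves the claim and the theorem.
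\end{proof}

\end{document}
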